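\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spn}{\mathrm{span}_{\C}}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\tl}{\triangleleft}

\title{\bf A Short Proof of a Corrected Framing Theorem for Quantum Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\'O Buachalla's framing theorem computes the quadratic relations of the maximal prolongation of a covariant calculus on a quantum homogeneous space from generators of its classifying ideal. A short proof is given, using only the coaction and the Leibniz rule. The original formula is shown to need a hypothesis which is implicit in its proof. It is proved under that hypothesis, along with two corrected forms which hold in the full original generality. One of these requires no framing calculus, and is applied to the Podle\'s sphere.
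\end{abstract}

\section{Introduction}

On a manifold, the algebra of differential forms is obtained from the one-forms by declaring them to anticommute. Over a noncommutative algebra, the relations which replace anticommutativity have to be computed. They are the starting point for noncommutative complex geometry, since a splitting of the one-forms extends to a bigrading of all forms precisely when these relations are homogeneous \cite[\S 6]{OB}.

For left-covariant calculi over a Hopf algebra, the relations come from the Maurer--Cartan formula \cite[\S 14.3]{KS}. For a quantum homogeneous space $M\subseteq G$, Heckenberger and Kolb determined them by means of quantum tangent spaces \cite{HK}. \'O Buachalla then described them in terms of the ideal $I\subseteq M^+$ classifying the calculus, with the help of an auxiliary \emph{framing calculus} over $G$. In the notation recalled below, his framing theorem \cite[Theorem 5.7]{OB} asserts that the space $I^{(2)}$ of relations satisfies
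\begin{equation}\label{framing}
\iota^{\ot 2}\big(I^{(2)}\big)=\spn\big\{\,\ol{S(z_{(1)})}\ot\ol{z_{(2)}}\;\big|\; z\in Z\,\big\},
\end{equation}
for every covariant framing calculus and every set $Z$ generating $I$ as a right $M$-module. The proof uses Takeuchi's equivalence \cite{Tak}, the inverse of its unit, and a formula for the exterior derivative on cotensor products, and it treats the two inclusions separately.

Later, Carotenuto, \'O Buachalla, and Razzaq obtained the relations $\ol{z_{(1)}}\ot\ol{z_{(2)}}$, $z\in I$, for a wider class of calculi and a different identification of the two-forms \cite[\S 2.3 and Appendix]{COR}. Their argument also passes through Takeuchi's equivalence. More recently, Benner has given a dual description by codifferential calculi \cite{Ben}, and Tanisaki a new construction for the irreducible quantum flag manifolds \cite{Tan}.

Our aim is to prove the framing theorem directly. We do not prove it exactly as printed, because in that form it is false: (\ref{framing}) fails for a three-dimensional framing calculus over a commutative Hopf algebra. The original proof evaluates a certain map outside its domain. We prove (\ref{framing}) whenever that evaluation makes sense, and we give two corrected formulae which need no hypotheses beyond those of \cite{OB}.

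The method is to write $\dd z=\sum_i m_i\dd n_i$, with $m_i\in M^+$, and apply the coaction once. The resulting identity is not new: it goes back to Woronowicz \cite{Wor}, and underlies Hermisson's classification of covariant calculi \cite{Herm}, \cite[\S 2.3.3]{HK}. Our observation is that this identity, with one use of the Leibniz rule, suffices. No categorical equivalence, cotensor product, or finiteness assumption is needed, and both inclusions come at once.

\bigskip

Section 2 fixes notation and recalls the definitions.

Section 3 contains the proofs. {\bf Theorem \ref{main}} gives a formula valid for every framing calculus and deduces (\ref{framing}) from it. {\bf Theorem \ref{free}} computes $I^{(2)}$ with no framing calculus at all.

In Section 4, {\bf Proposition \ref{counter}} gives the counterexample, and the relations of the Podle\'s sphere are recovered.

\section{Preliminaries}

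We recall the setting of \cite[\S 5]{OB}, in a form which avoids categorical language.

\subsection{Quantum Homogeneous Spaces}

Let $G$ be a Hopf algebra over $\C$, with coproduct $\Delta(g)=g_{(1)}\ot g_{(2)}$, counit $\e$, and antipode $S$. Write $g^+:=g-\e(g)1$, and $X^+:=X\cap\ker\e$ for a subspace $X\subseteq G$. Given a Hopf algebra map $\pi:G\to H$, the subalgebra
\[
M:=\{m\in G\mid m_{(1)}\ot\pi(m_{(2)})=m\ot 1\}
\]
is a \emph{quantum homogeneous space} if $G$ is a faithfully flat right $M$-module. We use only that $\Delta(M)\subseteq G\ot M$ and, in Theorem \ref{free}, that $G$ is flat. The antipode axiom gives
\begin{equation}\label{kop}
S(mg)=-S(g)S(m_{(1)})\,m_{(2)}^+\in GM^+,\qquad m\in M^+,\ g\in G,
\end{equation}
a well-known observation of Koppinen \cite{Kop}.

\subsection{Covariant Calculi and Their Maximal Prolongations}

A \emph{first-order calculus} over $M$ is a bimodule $\Omega^1(M)$ with a derivation $\dd:M\to\Omega^1(M)$ whose image generates it as a left module. It is \emph{covariant} if
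\[
\Delta_L(m\,\dd n):=m_{(1)}n_{(1)}\ot m_{(2)}\dd n_{(2)}
\]
is a well-defined map. We fix a covariant calculus satisfying $\Omega^1(M)M^+\subseteq M^+\Omega^1(M)$, which is the standing assumption of \cite[\S 5]{OB}.

Put $V:=\Omega^1(M)/M^+\Omega^1(M)$, and let $[m]\in V$ be the class of $\dd m$. Then $M$ acts on both sides of $V$ through $\e$, so the class of $m\,\dd n$ is $\e(m)[n]$, and
\begin{equation}\label{leibM}
[1]=0,\qquad [mn]=\e(n)[m]+\e(m)[n].
\end{equation}
The \emph{classifying ideal} is $I:=\{z\in M^+\mid [z]=0\}$, so that $V\simeq M^+/I$. We fix a set $Z$ generating $I$ as a right $M$-module.

The \emph{maximal prolongation} $\Omega^\bullet(M)$ is the tensor algebra of $\Omega^1(M)$ over $M$, modulo the elements $\sum_i\dd m_i\ot_M\dd n_i$ for which $\sum_i m_i\dd n_i=0$. For any left $M$-module $E$ we have $V\ot_M E=V\ot(E/M^+E)$. Hence $\Omega^\bullet(M)/M^+\Omega^\bullet(M)$ is the tensor algebra of $V$ modulo the ideal generated by
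\[
I^{(2)}:=\Big\{\sum_i[m_i]\ot[n_i]\;\Big|\;\sum_i m_i\dd n_i=0\Big\}\subseteq V\ot V.
\]
This is the space to be computed.

\subsection{Framing Calculi}

\begin{defn}[\cite{OB}]
A \emph{framing calculus} is a first-order calculus $\Omega^1(G)$ over $G$ whose restriction $M\,\dd M$ is $\Omega^1(M)$, and for which $\Omega^1(M)G\subseteq G\,\Omega^1(M)$.
\end{defn}

Given a framing calculus, put $\Lambda:=\Omega^1(G)/G^+\Omega^1(G)$. This is a right $G$-module, with action $\tl$. Let $\ol g\in\Lambda$ be the class of $\dd g$, which is written $\ol{g^+}$ in \cite{OB}. The Leibniz rule gives
\begin{equation}\label{leibG}
\ol{gh}=\ol g\tl h+\e(g)\ol h,\qquad\text{and hence}\qquad \ol{g_{(1)}}\tl S(g_{(2)})=-\ol{S(g)}.
\end{equation}
Inclusion induces a right $M$-module map $\iota:V\to\Lambda$, $[m]\mapsto\ol m$, so $\iota(V)\tl M^+=0$. Moreover, $\iota(V)$ is the image of $G\,\Omega^1(M)$ in $\Lambda$, and is therefore a right $G$-submodule.

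\section{Computing the Relations from Generators of the Ideal}

We first reduce the problem to a statement about a single element of $I$. Each formula then follows by applying a suitable linear map to one identity.

\subsection{Presentations}

\begin{defn}
A \emph{presentation} of $z\in M^+$ is an identity
\begin{equation}\label{pres}
\dd z=\sum_i m_i\,\dd n_i,\qquad m_i,n_i\in M^+.
\end{equation}
Its \emph{symbol} is $\sum_i[m_i]\ot[n_i]$.
\end{defn}

By definition, $z$ has a presentation if and only if $z\in I$. Every symbol lies in $I^{(2)}$, since $[1]=0$. Conversely, any relation $\sum_i m_i\dd n_i=0$ can be rewritten as the presentation
\[
\dd\Big(-\sum_i\e(m_i)n_i^+\Big)=\sum_i m_i^+\dd n_i^+,
\]
whose symbol is $\sum_i[m_i]\ot[n_i]$. Thus $I^{(2)}$ is exactly the set of symbols.

\begin{lem}\label{gen}
Let $F:I\to X$ and $L:V\ot V\to X$ be linear maps such that $F(z)=L(s)$ whenever $s$ is the symbol of a presentation of $z$. Then $L(I^{(2)})=\spn F(Z)$.
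\end{lem}

\begin{proof}
The hypothesis gives $L(I^{(2)})=F(I)$. Since $I=\spn Z+IM^+$, it remains to show that $F(IM^+)=0$. For $z$ as in (\ref{pres}) and $m\in M^+$, the Leibniz rule gives the presentation
\[
\dd(zm)=z\,\dd m+\sum_i m_i\,\dd(n_im)-\sum_i m_in_i\,\dd m.
\]
Its symbol is zero, because $[z]=0$, and $[n_im]=[m_in_i]=0$ by (\ref{leibM}).
\end{proof}

Applying $\Delta_L$ to (\ref{pres}), and projecting the second factor onto $V$, gives our basic identity:
\begin{equation}\label{key}
z_{(1)}\ot[z_{(2)}]=\sum_i m_i\,n_{i(1)}\ot[n_{i(2)}]\ \in\ M^+G\ot V.
\end{equation}

\subsection{The Framing Theorem}

Call a right $G$-module $W$ \emph{admissible} if the rule
\[
\delta:W\ot V\to W\ot V,\qquad w\ot[m]\mapsto w\tl S(m_{(1)})\ot[m_{(2)}],
\]
is well defined, that is, if the right-hand side vanishes for all $m\in I$. For $W=\iota(V)$, this is the map $\gamma^{-1}$ of \cite[Lemma 5.4]{OB}.

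By (\ref{kop}) and (\ref{key}), we have $S(z_{(1)})\ot[z_{(2)}]\in GM^+\ot V$ for all $z\in I$. So $W$ is admissible whenever $W\tl M^+=0$. In particular, $\iota(V)$ is always admissible.

\begin{thm}\label{main}
Let $\Omega^1(G)$ be any framing calculus for $\Omega^1(M)$.
\begin{enumerate}
\item For $z\in I$, the tensor $\ol{z_{(1)}}\ot[z_{(2)}]$ lies in $\iota(V)\ot V$, and
\[
(\iota\ot\id)\big(I^{(2)}\big)=\spn\big\{\,\delta\big(\ol{z_{(1)}}\ot[z_{(2)}]\big)\;\big|\;z\in Z\,\big\}.
\]
\item If $\Lambda$ is admissible, for instance if $\Lambda\tl M^+=0$, then
\[
\iota^{\ot2}\big(I^{(2)}\big)=\spn\big\{\,\ol{S(z_{(1)})}\ot\ol{z_{(2)}}\;\big|\;z\in Z\,\big\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Apply $g\mapsto\ol g$ to the first factor of (\ref{key}). Since $\e(m_i)=0$, it follows from (\ref{leibG}) that
\[
\ol{z_{(1)}}\ot[z_{(2)}]=\sum_i\ol{m_i}\tl n_{i(1)}\ot[n_{i(2)}]\ \in\ \iota(V)\ot V.
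\]
Therefore
\[
\delta\big(\ol{z_{(1)}}\ot[z_{(2)}]\big)=\sum_i\ol{m_i}\tl n_{i(1)}S(n_{i(2)})\ot[n_{i(3)}]=\sum_i\ol{m_i}\ot[n_i],
\]
and Lemma \ref{gen}, with $L=\iota\ot\id$, gives part 1.

If $\Lambda$ is admissible, then $\delta$ may be evaluated term by term on $\Lambda\ot V$. By (\ref{leibG}),
\begin{equation}\label{termwise}
\delta\big(\ol{z_{(1)}}\ot[z_{(2)}]\big)=\ol{z_{(1)}}\tl S(z_{(2)})\ot[z_{(3)}]=-\ol{S(z_{(1)})}\ot[z_{(2)}].
\end{equation}
Substituting this into part 1 and applying $\id\ot\iota$ gives part 2.
\end{proof}

\begin{rem}
The tensors $\ol{z_{(1)}}\ot\ol{z_{(2)}}$ of part 1 are those of \cite{COR}, and they also occur midway through the proof in \cite{OB}. That proof goes on to make the evaluation (\ref{termwise}) for an arbitrary framing calculus. However, the individual factors $\ol{z_{(1)}}$ need not lie in $\iota(V)$, so this step treats $\delta$ as a map on all of $\Lambda\ot V$. This is the admissibility assumed in part 2.
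\end{rem}

\subsection{A Formula Without a Framing Calculus}

Since $G$ is a flat right $M$-module, multiplication identifies $G\ot_M M^+$ with $GM^+$. By (\ref{leibM}), the pairing $(g,m)\mapsto\e(g)[m]$ on $G\times M^+$ is $M$-balanced. Hence there is a linear map
\[
P:GM^+\to V,\qquad P(gm)=\e(g)[m].
\]
By (\ref{kop}), the composite $p:=-P\circ S$ is defined on $M^+G$, and satisfies
\[
p(mg)=\e(g)[m],\qquad m\in M^+,\ g\in G.
\]
The next theorem says that (\ref{framing}) becomes true in all cases once $\ol{S(z_{(1)})}$ is replaced by $P(S(z_{(1)}))$.

\begin{thm}\label{free}
It holds that
\[
I^{(2)}=\spn\big\{\,(p\ot\id)\big(z_{(1)}\ot[z_{(2)}]\big)\;\big|\;z\in Z\,\big\}.
\]
\end{thm}

\begin{proof}
The map $p\ot\id$ sends the right-hand side of (\ref{key}) to the symbol $\sum_i[m_i]\ot[n_i]$. Now apply Lemma \ref{gen} with $L=\id$.
\end{proof}

\section{Examples}

We show that the hypothesis in part 2 of Theorem \ref{main} cannot be omitted, and then apply Theorem \ref{free} to the Podle\'s sphere.

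\subsection{A Counterexample to the Unrestricted Formula}

Let $G=\C[x,y,t,t^{-1}]$ be the commutative Hopf algebra with $t$ grouplike and
\[
\Delta(x)=x\ot1+t\ot x,\qquad\Delta(y)=y\ot1+t\ot y.
\]
Thus $S(x)=-xt^{-1}$ and $S(y)=-yt^{-1}$. For the map $\pi:G\to\C[t,t^{-1}]$ killing $x$ and $y$, we get $M=\C[x,y]$. This is a quantum homogeneous space, since $G$ is free over it. Let $\Omega^1(M)=M\dd x\oplus M\dd y$ be the usual K\"ahler differentials. The standing assumption holds, and we may take $Z=\{x^2,xy,y^2\}$.

\begin{prop}\label{counter}
The calculus $\Omega^1(M)$ has a finite-dimensional covariant framing calculus for which $\iota$ is injective and {\rm(\ref{framing})} is false.
\end{prop}

\begin{proof}
With $\mathrm{i}=\sqrt{-1}$, let $J\subseteq G^+$ be the ideal generated by
\[
x^2,\quad xy,\quad y^2,\quad x(t-1),\quad y(t-\mathrm{i}),\quad (t-1)(t-\mathrm{i}).
\]
The associated covariant calculus \cite[Theorem 1.5]{Wor} is $\Omega^1(G)=G\ot\Lambda$, where $\Lambda=G^+/J$, the class $\ol g$ is $g^++J$, and
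\[
\dd g=g_{(1)}\ot\ol{g_{(2)}},\qquad (f\ot\lambda)g=fg_{(1)}\ot\lambda\tl g_{(2)}.
\]
The space $\Lambda$ is spanned by $\ol x$, $\ol y$, and $\ol t$. The elements $\ol x$ and $\ol y$ are linearly independent, because $J$ is annihilated by $\partial/\partial x$ at the point $(x,y,t)=(0,0,1)$, and by $\partial/\partial y$ at $(0,0,\mathrm{i})$.

The forms $\dd x=t\ot\ol x$ and $\dd y=t\ot\ol y$ are therefore independent over $G$. They commute with $x$ and $y$, and satisfy
\[
(\dd x)t=t\,\dd x,\qquad(\dd y)t=\mathrm{i}\,t\,\dd y.
\]
So $\Omega^1(G)$ is a framing calculus for $\Omega^1(M)$, and $\iota$ is injective.

Now $\Delta(xy)=xy\ot1+xt\ot y+yt\ot x+t^2\ot xy$. For $z=xy$ we obtain
\[
\ol{S(z_{(1)})}\ot\ol{z_{(2)}}=-\ol{xt^{-2}}\ot\ol y-\ol{yt^{-2}}\ot\ol x=-\ol x\ot\ol y+\ol y\ot\ol x.
\]
In the same way, $x^2$ gives $-2\,\ol x\ot\ol x$, and $y^2$ gives $2\,\ol y\ot\ol y$. On the other hand, $\dd(xy)=x\,\dd y+y\,\dd x$ shows that $\ol x\ot\ol y+\ol y\ot\ol x$ lies in $\iota^{\ot2}(I^{(2)})$. It is not in the span of these three tensors.
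\end{proof}

In this example (\ref{framing}) would make $\dd x$ and $\dd y$ commute. Part 1 of Theorem \ref{main} and Theorem \ref{free} both give the usual exterior algebra.

\subsection{The Podle\'s Sphere}

For $0<q<1$, let $G=\C_q[SU_2]$, with matrix generators $a,b,c,d$ satisfying
\[
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\quad ad-qbc=da-q^{-1}bc=1.
\]
The Podle\'s sphere $M$ is generated by $ab$, $bc$, and $cd$. For its Heckenberger--Kolb calculus, $V$ has basis $e^+=[cd]$, $e^-=-q^{-1}[ab]$, and we may take $Z=\{bc,(ab)^2,(cd)^2\}$ \cite[\S 5.3.2]{OB}. The identities
\[
b=q^{-1}(ab)d-q(bc)b,\qquad c=(cd)a-q^{-1}(bc)c
\]
give $p(b)=-e^-$ and $p(c)=e^+$.

For $z=bc$, we have $z_{(1)}\ot[z_{(2)}]=-q\,ca\ot e^-+q^{-1}bd\ot e^+$. The map $p\ot\id$ sends this to $-q\,e^+\ot e^--q^{-1}e^-\ot e^+$.

For $z=m^2$ with $m\in M^+$, we have $z_{(1)}\ot[z_{(2)}]=(m\,m_{(1)}+m_{(1)}m)\ot[m_{(2)}]$. When $m=ab$,
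\[
m_{(1)}\ot[m_{(2)}]=a^2\ot[ab]+b^2\ot[cd],\qquad a^2m=q^2ma^2,\qquad b^2m=q^{-2}mb^2,
\]
so $p\ot\id$ gives $(1+q^2)[ab]\ot[ab]$. When $m=cd$,
\[
m_{(1)}\ot[m_{(2)}]=c^2\ot[ab]+d^2\ot[cd],\qquad c^2m=q^2mc^2,\qquad d^2m=q^{-2}md^2,
\]
so it gives $(1+q^{-2})[cd]\ot[cd]$. By Theorem \ref{free},
\[
I^{(2)}=\spn\{\,e^+\ot e^+,\ e^-\ot e^-,\ e^-\ot e^++q^2e^+\ot e^-\,\},
\]
in agreement with \cite[\S 5.3.2]{OB}.

\begin{rem}
The framing calculus used there is Woronowicz's three-dimensional calculus. Its space $\Lambda$ is annihilated by $b$ and $c$, hence by $M^+$, so part 2 of Theorem \ref{main} applies. The framing calculus over $\C_q[SU_N]$ used in \cite[\S 5.3.1]{OB} does not satisfy $\Lambda\tl M^+=0$. For it one can use part 1, or Theorem \ref{free}.
\end{rem}

\end{document}
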